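# The Levi problem over semistable quotients via general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nemirovski proved that a pseudoconvex unramified domain over a semistable quotient $(M\setminus\Sigma)/\!/G$, with $M$ a Stein manifold and $\operatorname{codim}\Sigma\ge2$, is again such a quotient. We deduce this directly from the classical Oka–Docquier–Grauert theorem by a dimension count for straight discs. The proof needs neither boundary points of Riemann domains, nor the Grauert–Remmert–Ueda extension theorem, nor any theorem of invariant theory.

## 1. Introduction

Complex spaces are reduced, Hausdorff and second countable. As in [N], the Stein manifolds in question may be disconnected. A holomorphic map is *étale* if it is locally biholomorphic. It is *locally Stein* if each point of the target has an open neighbourhood with Stein (possibly empty) preimage. An *unramified domain* over $X$ is an étale map $p:U\to X$ with $U$ connected. It is *pseudoconvex* if $p$ is locally Stein.

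Let a complex Lie group $G$ act holomorphically on a complex space $Z$. A *semistable quotient* $\pi:Z\to X=Z/\!/G$ is an invariant, locally Stein holomorphic map with $\mathcal O_X=(\pi_*\mathcal O_Z)^G$. For reductive $G$, the class $\mathcal Q_G$ consists of the normal spaces $(M\setminus\Sigma)/\!/G$, where $M$ is a Stein $G$-manifold and $\Sigma$ is an invariant analytic subset of codimension at least $2$.

We prove the main theorem of [N] in the more precise form given in [N, §2.4].

**Theorem 1.** *Let a complex Lie group $G$ act holomorphically on a Stein manifold $M$. Let $\Sigma\subset M$ be an invariant analytic subset of codimension at least $2$, and let $\pi:M\setminus\Sigma\to X$ be a semistable quotient. For every pseudoconvex unramified domain $p:U\to X$ there are a Stein manifold $Y$ with a holomorphic $G$-action, an equivariant étale map $q:Y\to M$, and a semistable quotient*
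$$\varpi:Y\setminus q^{-1}(\Sigma)\to U,\qquad p\circ\varpi=\pi\circ q.$$
*In particular, if $X\in\mathcal Q_G$, then $U\in\mathcal Q_G$.*

### The known proof

Nemirovski follows Ueda's solution of the Levi problem over Grassmannians [U]. He pulls $U$ back to $M\setminus\Sigma$ and then quotes three results.

1. The theorem of Heinzner, Migliorini and Polito [HMP] shows that the pull-back is locally Stein over $M\setminus\Sigma$.
2. Ueda's extension theorem [U, p. 393] shows that adjoining the removable boundary points makes it locally Stein over $M$. This rests on the theorem of Grauert and Remmert on thin boundary sets [GR, Satz 4].
3. The Docquier–Grauert theorem [DG] shows that the result is Stein.

The difficulty caused by $\Sigma$ lies entirely in the second result. I know of no other proof of Theorem 1. The recent account of the method by Ivashkovych, Miebach and Shevchishin [IMS, §2] also quotes the Grauert–Remmert–Ueda theorem for this step.

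### What is new

The contribution of this note is the proof. The first result above is replaced by a remark on fibre products. The second is replaced by a short lemma, proved in §3, whose idea is this: *a path of discs sweeps out three real dimensions, so it generically misses a set of real codimension four.* The manifold $Y$ is defined directly as a space of germs, on which $G$ acts by an explicit formula.

The only substantial theorem used is the classical solution of the Levi problem over Stein manifolds. It cannot be avoided, since it is the case $G=\{1\}$, $\Sigma=\varnothing$ of Theorem 1. Reductivity of $G$ plays no role. We do not reprove the hypersurface case of the Grauert–Remmert–Ueda theorem, which Theorem 1 does not need.

The idea of passing to $M$ is due to Ueda and Nemirovski. Spaces of germs go back to the Cartan–Thullen construction of envelopes of holomorphy, and our sheaf is a "sheaf of analytic objects" in the sense of Ivashkovich [I, §2.1]. For the use of families of discs to construct envelopes, see Jöricke [J].

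## 2. Preliminaries

Let $\Delta$ be the unit disc and $\|\cdot\|$ the maximum norm. A *Hartogs figure* in the polydisc $P=\Delta^m\times\Delta$, $m\ge1$, is a set
$$H=\{(z,w)\in P:\ \|z\|<\varepsilon\ \text{ or }\ |w|>1-\varepsilon\},\qquad 0<\varepsilon<1.$$
We use the same words for biholomorphic images of the pair $(P,H)$.

**Classical theorem** (Oka, Docquier–Grauert). *For an étale map $q:Y\to M$ to a Stein manifold, the following are equivalent.*

- **(a)** *$Y$ is Stein.*
- **(b)** *$q$ is locally Stein.*
- **(c)** *For every open set $P\subset M$ biholomorphic to a polydisc and every Hartogs figure $H\subset P$, each continuous section of $q$ over $H$ extends to a continuous section over $P$.*

Here (a)⇒(c) is Hartogs' extension theorem, applied after embedding $Y$ in some $\mathbb C^N$. The implication (c)⇒(b) is Oka's theorem [O], applied over coordinate balls; see [FG, Ch. II] for the formulation with Hartogs figures. The implication (b)⇒(a) is in [DG]. Disconnected manifolds are treated component by component, and (c) is vacuous in dimension at most $1$.

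We also need three elementary remarks.

**(R1) Lifts.** Let $p:U\to X$ be étale and $f:W\to X$ holomorphic. A *lift* of $f$ is a continuous, hence holomorphic, map $s:W\to U$ with $p\circ s=f$. Lifts correspond to sections of the étale map $W\times_XU\to W$.

Two lifts that agree at one point of a connected set agree on all of it, because their coincidence set is open and closed. A lift is constant on any connected set on which $f$ is constant, because $p$ has discrete fibres.

**(R2) Base change.** *If $h:Z\to X$ is locally Stein and $f:W\to X$ is holomorphic, then $W\times_XZ\to W$ is locally Stein.*

Given $x\in W$, choose an open set $V\ni f(x)$ with $h^{-1}(V)$ Stein, and a Stein neighbourhood $W'\subset f^{-1}(V)$ of $x$. The preimage of $W'$ is a closed analytic subset of $W'\times h^{-1}(V)$, so it is Stein.

**(R3) General position.** Write $\dim_{\mathbb R}T\le k$ if $T$ is covered by countably many smooth images of real manifolds of dimension at most $k$. An analytic set of complex dimension at most $d$ satisfies this with $k=2d$.

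*If $C$ is a connected real $N$-manifold and $T\subset C$ has $\dim_{\mathbb R}T\le N-2$, then $C\setminus T$ is dense and connected.*

It is dense because $T$ has measure zero. For connectedness it then suffices to treat a ball $C\subset\mathbb R^N$. Given $x,x'\in C\setminus T$, the lines joining $x$ or $x'$ to points of $T$ sweep out a set of dimension at most $N-1$, which has measure zero. Any point of $C$ outside this set is joined to both $x$ and $x'$ by segments missing $T$.

## 3. The extension lemma

**Lemma.** *Let $p:U\to X$ be étale and locally Stein. Let $H$ be a Hartogs figure in $P=\Delta^m\times\Delta$, let $S\subset P$ be closed with $\dim_{\mathbb R}S\le 2m-2$, and let $f:P\setminus S\to X$ be holomorphic. Then every lift $s$ of $f$ over $H\setminus S$ extends to a lift over $P\setminus S$.*

*Proof.* Fix $r\in(1-\varepsilon,1)$ and put
$$D=\{|w|<r\},\qquad A=\{1-\varepsilon<|w|<r\}.$$
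For $(a,b)$ in the convex open set $C=\{\|a\|+\|b\|<1\}\subset\mathbb C^m\times\mathbb C^m$, the closed disc
$$\{(a+wb,\,w):w\in\overline D\}$$
lies in $P$. Let $\Lambda\subset C$ be the open set of parameters whose disc misses $S$. Consider the evaluation map
$$e:\Lambda\times D\to(\Delta^m\times D)\setminus S,\qquad e(a,b,w)=(a+wb,\,w).$$
It is a submersion, hence open.

**Step 1. The set $\Lambda$ is connected and dense in $C$, and all fibres of $e$ are nonempty and connected.**

The set $C\setminus\Lambda$ lies in the image of $S\times\mathbb C^m$ under
$$((z,w),b)\mapsto(z-wb,\,b).$$
So it has real dimension at most $4m-2$, and (R3) gives the first assertion.

Now fix $(z_0,w_0)\in(\Delta^m\times D)\setminus S$. The discs through this point are parametrised by their slopes $b$. These range over the convex open set
$$\{b\in\mathbb C^m:\ \|z_0-w_0b\|+\|b\|<1\},$$
which contains $0$. If such a disc meets $S$ at $(z,w)$, then $w\ne w_0$ and $b=(z-z_0)/(w-w_0)$. These bad slopes form a set of real dimension at most $2m-2$. The remaining slopes parametrise $e^{-1}(z_0,w_0)$, which is therefore nonempty and connected by (R3).

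**Step 2. The lift $s\circ e$ of $f\circ e$ extends from $\Lambda\times A$ to a lift $\sigma$ over $\Lambda\times D$.**

By (R1), an extension is unique on each disc $\{\lambda\}\times D$. Hence there is a largest open set $\Omega\subset\Lambda$ such that $s\circ e$ extends from $\Omega\times A$ to a lift over $\Omega\times D$. Discs with $\|a\|+\|b\|<\varepsilon$ lie in $H$, and $\Lambda$ is dense in $C$, so $\Omega\neq\varnothing$.

Let $\lambda\in\Lambda\cap\overline\Omega$. Choose a polydisc $B\subset\Lambda$ that contains $\lambda$ and has its centre in $\Omega$. We have a lift of $f\circ e$ over
$$\bigl((B\cap\Omega)\times D\bigr)\cup(B\times A),$$
and this set contains a Hartogs figure in $B\times D$. The map $f\circ e$ is holomorphic on the whole of $B\times D$. By (R2), the étale map
$$(B\times D)\times_XU\to B\times D$$
is locally Stein. By (b)⇒(c), the lift extends from the Hartogs figure to $B\times D$. By (R1), the extension agrees with $s\circ e$ on the connected set $B\times A$.

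Thus $\lambda\in\Omega$. Since $\Lambda$ is connected, $\Omega=\Lambda$.

**Step 3. The lift $\sigma$ descends.**

Each fibre of $e$ is connected, and $f\circ e$ is constant on it. By (R1), so is $\sigma$. Since $e$ is an open surjection, $\sigma=s'\circ e$ for a continuous map
$$s':(\Delta^m\times D)\setminus S\to U.$$
This is a lift of $f$, and it equals $s$ where $w\in A$. Gluing $s'$ to the restriction of $s$ to $\{|w|>1-\varepsilon\}\setminus S$ gives a lift over $P\setminus S$. It agrees with $s$ on all of $H\setminus S$, because that set is connected by (R3). ∎

## 4. Proof of Theorem 1

**Definition of $Y$.** For an open set $W\subset M$, put
$$\mathcal F(W)=\{\text{lifts } s:W\setminus\Sigma\to U\text{ of }\pi\}.$$
This is a sheaf of sets on all of $M$. Let $Y$ be its space of germs $[s]_x$, and let $q([s]_x)=x$. Then $q$ is a local homeomorphism, and its continuous sections over $W$ are the elements of $\mathcal F(W)$.

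The space $Y$ is Hausdorff. Indeed, represent two distinct germs at $x$ on a ball $W\ni x$. The set $W\setminus\Sigma$ is connected and dense in $W$. By (R1) the two lifts differ at each of its points, so their germs differ at every point of $W$. We give $Y$ the complex structure that makes $q$ étale.

Put $Y_0=Y\setminus q^{-1}(\Sigma)$. A germ at $x\notin\Sigma$ is determined by its value, which can be any point of $p^{-1}(\pi(x))$. Hence
$$Y_0\cong(M\setminus\Sigma)\times_XU,\qquad [s]_x\mapsto(x,s(x)).\tag{1}$$
Since $Y_0$ is second countable and dense, $Y$ has countably many components. Each is second countable by the Poincaré–Volterra theorem.

**$Y$ is Stein.** Let $H\subset P\subset M$ be as in (c), with $\dim_{\mathbb C}P=m+1$. Then $S=\Sigma\cap P$ has real dimension at most $2m-2$. The Lemma, with $f=\pi|_{P\setminus S}$, says that every element of $\mathcal F(H)$ extends to an element of $\mathcal F(P)$. This is condition (c), so $Y$ is Stein.

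**The action.** Since $\Sigma$ and $\pi$ are invariant, the formula
$$g\cdot[s]_x=[s\circ g^{-1}]_{gx}\tag{2}$$
defines an action of $G$ on $Y$ by biholomorphisms, and $q$ is equivariant.

To see that the action is jointly holomorphic, let $s\in\mathcal F(W)$ and $x_0\in W$. Choose a connected open neighbourhood $\Gamma$ of $1\in G$ and an open neighbourhood $W'$ of $x_0$ with $\Gamma W'\subset W$. For $x\in W'\setminus\Sigma$, the map $\pi$ is constant on the connected set $\Gamma x$. By (R1), so is $s$. Therefore
$$g\cdot[s]_x=[s]_{gx}\qquad(g\in\Gamma,\ x\in W').\tag{3}$$
In the chart $x\mapsto[s]_x$, the action is thus the given action on $M$. It is holomorphic near $\{1\}\times Y$, and hence, by translation, on $G\times Y$.

**The quotient.** Define $\varpi:Y_0\to U$ by $\varpi([s]_x)=s(x)$. Under (1), the action becomes $g(x,u)=(gx,u)$, and $\varpi$ becomes the second projection. So $\varpi$ is invariant, and it is locally Stein by (R2) applied to $\pi$.

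If $p$ is injective on an open set $U'\subset U$, then $\varpi$ over $U'$ is equivariantly isomorphic to $\pi$ over $p(U')$. Hence $\mathcal O_U=(\varpi_*\mathcal O_{Y_0})^G$, and $\varpi$ is a semistable quotient.

Finally, $q^{-1}(\Sigma)$ is an invariant analytic subset of codimension at least $2$, and $U$ is normal if $X$ is. So $X\in\mathcal Q_G$ implies $U\in\mathcal Q_G$. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

### Components

The ring $\mathcal O(Y_0)^G=\mathcal O(U)$ has no nontrivial idempotents, so $G$ permutes the components of $Y$ transitively. Thus $Y$ is connected if $G$ is, and $Y$ has finitely many components if $G$ is reductive, as in [N].

### Non-analytic exceptional sets

The construction of $Y$, $q$ and $\varpi$ works unchanged for any closed invariant set $\Sigma$ with $\dim_{\mathbb R}\Sigma\le\dim_{\mathbb R}M-4$.

Real codimension $3$ does not suffice. Take $G=\{1\}$, $M=\mathbb C^2$, $\Sigma=\{0\}\times\partial\Delta$ and $U=\mathbb C^2\setminus(\{0\}\times\overline\Delta)$. The inclusion of $U$ in $M\setminus\Sigma$ is locally Stein. If $Y$ existed, the section $U\to Y$ would extend to $\mathbb C^2$ by Hartogs' theorem. This would give a point of $Y\setminus q^{-1}(\Sigma)=U$ over the origin, which is impossible.

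### Precompleteness

The second theorem of [N] follows from the same construction. We keep Nemirovski's strategy, but using germs removes the need for his lemma on extending biholomorphisms to envelopes of holomorphy.

As in [N], we use two standard facts for reductive $G$. A Stein $G$-manifold has a semistable quotient, and this quotient is Stein [S]. Every invariant holomorphic map to a complex space factors holomorphically through a semistable quotient [S, HMP].

**Theorem 2** (Nemirovski). *Let $p:U\to X$ be any unramified domain over $X\in\mathcal Q_G$. Then there is a holomorphic map $\iota:U\to U^\circ$ to a Stein space such that $\iota^*:\mathcal O(U^\circ)\to\mathcal O(U)$ is an isomorphism.*

*Proof.* The construction of the semistable quotient $\varpi:Y_0\to U$ in §4 did not use pseudoconvexity.

For open $W\subset M$, let $\mathcal E(W)$ be the set of all families $h=(h_f)_{f\in\mathcal O(U)}$ of holomorphic functions on $W$. The space of germs of the sheaf $\mathcal E$ is Hausdorff by the identity theorem, and it satisfies (c) by Hartogs' theorem. The group $G$ acts on it by (2). The map
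$$j([s]_x)=[(f\circ s)_f]_x$$
from $Y_0$ to this space is étale and equivariant. Let $E$ be the union of the countably many components that meet $j(Y_0)$. It is $G$-invariant, and it is Stein by the classical theorem.

The vector fields of the $G$-action annihilate the functions $f\circ s$. By the identity theorem they annihilate every member $h_f$ of every germ in $E$. Hence $h_f(gx)=h_f(x)$ for $g\in\Gamma$ and $x\in W'$, where $h$ is defined on a ball $W$ and $\Gamma,W'$ are chosen as in §4. So (3) holds on $E$, and the action on $E$ is holomorphic.

For $f\in\mathcal O(U)$, the function $\tilde f([h]_x)=h_f(x)$ on $E$ is holomorphic and invariant, and $\tilde f\circ j=f\circ\varpi$. Thus
$$j^*:\mathcal O(E)^G\to\mathcal O(Y_0)^G=\mathcal O(U)$$
is surjective. It is injective because the open set $j(Y_0)$ meets every component of $E$. Take $U^\circ=E/\!/G$, and let $\iota$ be the map induced by $j$. ∎
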